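\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf A short proof of the duality and Torelli theorems for the Markushevich--Tikhomirov Prymians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two totally tangent plane quartics define a K3 surface $S$ with an involution, and a symplectic V-manifold $\cP$ fibered in $(1,2)$-polarized Prym surfaces. Menet showed that exchanging the quartics gives the dual fibration, and that $\cP$ determines $S$ with its involution when $S$ has Picard number 8. We derive both results from one polynomial identity. The second holds because $\cP$ contains exactly one rigid prime divisor, and this divisor is ruled over the K3 surface of the exchanged pair.
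\end{abstract}

\section*{Introduction}

Relative Prym varieties are one of the few known sources of irreducible symplectic V-manifolds. The first example is due to Markushevich and Tikhomirov \cite{MT}. From an ordered pair $(B,\Delta)$ of totally tangent plane quartics one obtains a K3 surface with involution $(S,\tau)$, and then a fourfold $\cP$ with a Lagrangian fibration in Prym surfaces. The pair $(\Delta,B)$ gives in the same way $(\wt S,\wt\tau)$ and $\wt\cP$.

Menet \cite{Menet} proved that the fibrations of $\cP$ and $\wt\cP$ are dual, that $\cP$ determines $(S,\tau)$ if $\rk\Pic S=8$, and hence that duality acts non-trivially on the moduli of these Prymians; see also \cite[\S5.3]{Sawon}. For the duality he applies Pantazis's theorem \cite{Panta}, after a study of branch points and monodromy. For the Torelli statement he passes from $\cP$ to $S^{[2]}$, then to the derived category of $S$, then to $S$, and finally to $(S,\tau)$. This calls on Orlov's theorem, Nikulin's theory of 2-elementary lattices, the global Torelli theorem and Yoshikawa's description of the period space.

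We will prove the three statements (Theorem \ref{duality}, Theorem \ref{torelli} and Corollary \ref{nontrivial}) without these tools. Like Menet, we start from the birational model $S^{[2]}/\iota$ of $\cP$ found in \cite{MT}. The sum of the equations of $S$ and $\wt S$ factors into two quadrics. This gives the duality by a count of degrees, and it shows that the surface fixed by $\iota$ is $\wt S$. So $\cP$ contains a divisor ruled over $\wt S$. Since the class group of $\cP$ has rank two, no other prime divisor is rigid, and $\wt S$ can be read off from $\cP$. In particular, no birational map between quotients has to be lifted to the Hilbert squares.

The correspondence of Section \ref{Pol} is the bigonal construction of Pantazis \cite{Panta} and Barth \cite{Barth} written in coordinates, and we claim no novelty for it or for the duality of the fibers; see \cite{Laga} for another treatment in families. The fixed surface of $\iota$ has been studied in \cite{MT} and by Camere, Garbagnati, G.~Kapustka and M.~Kapustka \cite{CGKK}. For arbitrary symplectic involutions of fourfolds of $K3^{[2]}$-type, the latter authors show that the fixed surface and the partially resolved quotient have the same transcendental Hodge structure, over $\QQ$ in \cite{CGKK} and over $\mathbb{Z}$ in \cite{CGKK2}. The first half of Lemma \ref{ranks} is a case of their rational comparison. We do not use the integral one. Our contribution is the reconstruction by means of the rigid divisor.

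Section \ref{Rappels} gives the equations and states the results that we quote. Section \ref{Pol} proves the duality. Section \ref{Fixed} locates $\wt S$ inside $S^{[2]}$, and Section \ref{fin} proves the Torelli theorem. We work over $\mathbb{C}$.

\section{Construction of $S$, $\wt S$ and $\cP$}\label{Rappels}

Let $B=\{f=0\}$ and $\Delta=\{g=0\}$ be smooth plane quartics, tangent at eight distinct points of a conic $\{q=0\}$. The forms $g$ and $q^2$ cut the same divisor on $B$, so after rescaling
$$f+g=q^2 .$$
The double plane $\mu:X\to\PP^2$ given by $w^2=f$ is a del Pezzo surface of degree 2, and $\mu^{-1}(\Delta)$ has the two components $w=\pm q$. Let $\rho:S\to X$ be the double cover $z^2=q+w$, with covering involution $\tau$. It is a K3 surface. Eliminating $w$, and doing the same for the pair $(\Delta,B)$, we obtain two smooth quartics in $\PP^3$:
\begin{align*}
S:\quad F(x,z)&=z^4-2q(x)z^2+g(x)=0, & \tau(x,z)&=(x,-z),\\
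\wt S:\quad \wt F(x,y)&=y^4-2q(x)y^2+f(x)=0, & \wt\tau(x,y)&=(x,-y).
\end{align*}
Here $x=(x_0,x_1,x_2)$. A tilde will always refer to the pair $(\Delta,B)$.

The general member of Nikulin's irreducible 12-dimensional moduli space $\mathfrak{M}_{8,8,1}$ of K3 surfaces with involution is of this form, and the very general member has Picard number 8 (see \cite{Nikulin}, \cite{Ma}). The locus $\rk\Pic S=8$ is the set called $\mathfrak{O}_{8,8,1}$ in \cite{Menet}.

As in \cite{Menet}, one may also admit \emph{degenerate} pairs. For these, $\Delta$ is twice a smooth conic $\{q=0\}$ transversal to $B$, and $S$ is the double cover $z^2=q$ of $X$. Pairs are non-degenerate unless we say otherwise.

\begin{lemme}\label{pairs}
\begin{itemize}
\item[(a)] The isomorphism class of $(S,\tau)$ and the projective class of the ordered pair $(B,\Delta)$ determine each other. Hence so do the classes of $(S,\tau)$ and $(\wt S,\wt\tau)$.
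\item[(b)] Let $S$ come from a possibly degenerate pair, with $\rk\Pic S=8$. Then $\tau$ acts trivially on $\Pic S$, the pair is non-degenerate, and $\tau$ is determined by the surface $S$.
\end{itemize}
\end{lemme}

\begin{proof}
(a) The map $\mu$ is the anticanonical map of $X=S/\tau$. Its branch curve is $B$, and it sends the branch curve of $\rho$ onto $\Delta$. Conversely, the two double covers are determined by their branch curves, and the involution $w\mapsto-w$ exchanges the two components of $\mu^{-1}(\Delta)$.

(b) The invariant part of $H^2(S,\QQ)$ is $\rho^*H^2(X,\QQ)$. It is algebraic and has dimension 8. So $\tau^*$ equals $1$ on $\Pic S$ and $-1$ on its orthogonal complement. This determines $\tau$, because the automorphism group of a K3 surface acts faithfully on $H^2$ \cite[Ch.~15, Prop.~2.1]{Huy}. For a degenerate pair, $S$ is a double cover of the smooth quadric $z^2=q$. The map $z\mapsto -z$ exchanges the rulings of this quadric, so $\tau$ would act non-trivially on $\Pic S$.
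\end{proof}

Let $V\subset\PP^{2\vee}$ be the open set of lines transversal to $B$ and to $\Delta$. For $t\in V$, the curve $E_t=\mu^{-1}(t)$ is smooth of genus 1, and $C_t=\rho^{-1}(E_t)$ is a double cover of it with four branch points. Put
$$A_t=\Prym(C_t,\tau)=(1-\tau)J(C_t).$$
Since the cover is ramified, $\rho^*:J(E_t)\to J(C_t)$ is injective, and the polarization $\lambda:A_t\to A_t^\vee$ induced from $J(C_t)$ satisfies
\begin{equation}\label{kernel}
\ker\lambda=A_t\cap\rho^*J(E_t)=\rho^*\bigl(J(E_t)[2]\bigr),
\end{equation}
a group of order 4 \cite[Ch.~12]{BL}. For a degenerate pair the same definitions apply to a general line $t$.

\begin{defi}
The compactified Prymian $\cP$ is the closure of the union of the $A_t$ in the moduli space of $H$-semistable sheaves on $S$ with Mukai vector $(0,H,-2)$, where $H=\rho^*(-K_X)$.

Following \cite{Menet}, we write $(B,\Delta)\in\mathfrak{L}$ if $B$ has no hyperflex, and if no bitangent of $B$ is bitangent to $\Delta$ or touches $\Delta$ at a point of $B$.
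\end{defi}

Thus $\cP$ is the four-dimensional component of the fixed locus of the involution extending $-\tau^*$. A general pair belongs to $\mathfrak{L}$.

If the quartic $S$ contains no line, Beauville's involution $\iota_0$ of $S^{[2]}$ sends $\xi$ to the subscheme residual to $\xi$ in $\langle\xi\rangle\cap S$. Its invariant subspace in $H^2(S^{[2]},\QQ)$ is the line spanned by the Pl\"ucker class, that is, the pull-back of the hyperplane class under $\xi\mapsto\langle\xi\rangle$ \cite[\S4.1]{OG}.

The following results of \cite[Theorem 3.4, Lemma 5.3, Proposition 5.4, Corollary 5.7]{MT} are also the starting point of \cite{Menet}, where their genericity hypothesis is spelled out. We need them only in Picard number 8.

\begin{thm}[Markushevich--Tikhomirov]\label{MT}
Let $(B,\Delta)\in\mathfrak{L}$ and $\rk\Pic S=8$.
\begin{itemize}
\item[(a)] $\cP$ is a projective irreducible symplectic V-manifold, with isolated singularities of type $\mathbb{C}^4/\{\pm1\}$. The support map $\pi:\cP\to\PP^{2\vee}$ is a Lagrangian fibration with general fiber $A_t$.
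\item[(b)] $S$ contains no line, and $\iota=\iota_0\circ\tau$ is a symplectic involution of $S^{[2]}$. Its fixed locus consists of a smooth irreducible surface $\Sigma$ and 28 points.
\item[(c)] The blowup $M'$ of $M=S^{[2]}/\iota$ along the image of $\Sigma$ is related to $\cP$ by a Mukai flop. In particular, $M'$ and $\cP$ are isomorphic in codimension one.
\end{itemize}
\end{thm}

\section{Duality of the Prym surfaces}\label{Pol}

Put $R(x,y,z)=y^2-\sqrt2\,yz+z^2-q(x)$. From $f+g=q^2$ we get
\begin{equation}\label{identity}
R(x,y,z)\,R(x,y,-z)=(y^2+z^2-q)^2-2y^2z^2=F(x,z)+\wt F(x,y).
\end{equation}
So for $(x,y)\in\wt S$, the monic quadratic polynomial $R(x,y,\cdot)$ divides $F(x,\cdot)$. Its zeros form a subscheme of length two of the fiber of $S\to\PP^2$ over $x$. This defines a morphism
$$j:\wt S\longrightarrow S^{[2]} .$$
It is injective, since the subscheme determines $x$, and the sum of the two zeros is $\sqrt2\,y$.

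\begin{thm}\label{duality}
For every $t\in V$ there is an isomorphism of polarized abelian surfaces $A_t^\vee\simeq\wt A_t$. These isomorphisms form an isomorphism of abelian schemes over $V$. Thus the fibrations of $\cP$ and $\wt\cP$ are dual.
\end{thm}

\begin{proof}
The equation $R=0$ defines a correspondence in $C_t\times_t\wt C_t$. It induces homomorphisms $\varphi:J(C_t)\to J(\wt C_t)$ and $\psi:J(\wt C_t)\to J(C_t)$, which are transposes of each other.

Over a general point of $t$, the fiber of $C_t$ consists of four points $p,p',\tau p,\tau p'$. View them, in this order, as the vertices of a square. By (\ref{identity}), if $s$ is a point of the fiber of $\wt C_t$, then $j(s)$ and $\tau j(s)=j(\wt\tau s)$ are complementary pairs of vertices, so they are opposite sides. As $j$ is injective, the fiber of $\wt C_t$ is the set of the four sides, and the correspondence is the incidence of vertices and sides.

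It follows that $\varphi$ and $\psi$ commute with the involutions, so they restrict to maps $\varphi_A:A_t\to\wt A_t$ and $\psi_A:\wt A_t\to A_t$. On divisors we have
$$\psi\varphi(p)=2p+p'+\tau p',\qquad\text{hence}\qquad\psi\varphi(p-\tau p)=2(p-\tau p).$$
Therefore $\psi_A\varphi_A=2$ and $\deg\varphi_A\cdot\deg\psi_A=16$.

Next, $\varphi(p+\tau p)$ is the sum of all four sides. This is a fiber of $\wt C_t\to t\simeq\PP^1$, so its class does not depend on $p$. Thus $\varphi$ vanishes on $\rho^*J(E_t)$. By (\ref{kernel}), $\ker\varphi_A$ contains $\ker\lambda$, so $\deg\varphi_A\geq4$. By symmetry $\deg\psi_A\geq4$. Both degrees are therefore 4, and $\ker\varphi_A=\ker\lambda$. So $\varphi_A=\alpha\lambda$ for a unique isomorphism $\alpha:A_t^\vee\to\wt A_t$.

Transposition gives $\varphi_A^\vee\wt\lambda\varphi_A=\lambda\psi_A\varphi_A=2\lambda$, whence $(\alpha^\vee\wt\lambda\alpha)\lambda=2$. This says that $\alpha^\vee\wt\lambda\alpha$ is the polarization dual to $\lambda$. Finally, $\varphi_A$ and $\lambda$ are isogenies of abelian schemes over $V$, so $\alpha$ is defined over $V$ as well.
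\end{proof}

\section{Relation between $\wt S$ and $S^{[2]}$}\label{Fixed}

In this section $(B,\Delta)\in\mathfrak{L}$ and $\rk\Pic S=8$.

\begin{prop}\label{fixed}
The map $j$ is an isomorphism from $\wt S$ onto $\Sigma$.
\end{prop}

\begin{proof}
By (\ref{identity}), the subscheme residual to $j(x,y)$ is given by $R(x,y,-z)=0$, so it is $\tau j(x,y)$. Hence $\iota\circ j=j$. Being injective, $j$ maps $\wt S$ bijectively, and so isomorphically, onto the smooth surface $\Sigma$.
\end{proof}

\begin{lemme}\label{ranks}
We have $\rk\Pic\wt S=8$. If $(S',\tau')$ comes from a possibly degenerate pair whose Prymian $\cP'$ is birational to $\cP$, then also $\rk\Pic S'=8$.
\end{lemme}

\begin{proof}
For a smooth projective variety $Y$ with $h^{2,0}=1$, let $T(Y)\subset H^2(Y,\QQ)$ be the smallest Hodge substructure whose complexification contains $H^{2,0}$. It is irreducible and is a birational invariant. So a rational map $Y\dashrightarrow Z$ of such varieties gives $T(Z)\simeq T(Y)$ as soon as the pull-back of the 2-form of $Z$ is non-zero. For a K3 surface $Y$, the space $T(Y^{[2]})\simeq T(Y)$ has dimension $22-\rk\Pic Y$.

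The fixed surface of a symplectic involution is symplectic. So the above applies to $j$ and gives the first assertion.

A resolution $Z$ of $\cP$ has $h^{2,0}=1$ by Theorem \ref{MT}(a), since holomorphic forms extend to resolutions of quotient singularities. For the second assertion it is thus enough that $S^{[2]}$ and $S'^{[2]}$ both dominate $Z$. For any pair, degenerate or not, two general points $p,p'\in S$ lie on a unique curve $C_t$. Sending $p+p'$ to $(1-\tau)(p+p')\in A_t$ gives a rational map $S^{[2]}\dashrightarrow\cP$ (compare \cite[\S5]{MT}). It is dominant, because the curve $\{p-\tau p\mid p\in C_t\}$ generates the abelian surface $A_t$.
\end{proof}

\section{Non-equivalence of the Prymians}\label{fin}

Call a prime divisor $D$ on a normal projective variety \emph{rigid} if $|mD|=\{mD\}$ for all $m>0$. Isomorphisms in codimension one preserve this property.

\begin{prop}\label{rigid}
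Let $(B,\Delta)\in\mathfrak{L}$ and $\rk\Pic S=8$. Then $\cP$ contains exactly one rigid prime divisor, and it is birational to $\wt S\times\PP^1$.
\end{prop}

\begin{proof}~
\begin{itemize}
\item Step 1: \emph{Existence}

The exceptional divisor $E$ of $M'\to M$ is the projectivized normal bundle of $\Sigma$ in $S^{[2]}$. By Proposition \ref{fixed} it is birational to $\wt S\times\PP^1$. It is rigid, since a rational function with poles only along $E$ has no polar divisor on the normal projective variety $M$, and so is constant. We also write $E$ for its strict transform on $\cP$.

\item Step 2: \emph{The class group}

By Lemma \ref{pairs}(b), $\tau$ acts trivially on $\Pic S$, and hence on $\Pic S^{[2]}$. So $\iota$ acts on $\Pic S^{[2]}$ as $\iota_0$ does, with invariants of rank one. Thus $\Cl(M)$ has rank one, and $\Cl(\cP)=\Cl(M')$ has rank at most two. Let $L=\pi^*\mathcal{O}(1)$. The effective classes $L$ and $E$ are not proportional, because $L$ moves and $E$ is rigid. So they form a basis of $\Cl(\cP)\otimes\QQ$.

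\item Step 3: \emph{Uniqueness}

Let $D\sim_\QQ aL+bE$ be a rigid prime divisor. In a general fiber of $\pi$, choose an irreducible curve $\gamma$ not contained in $D\cup E$. We have $L\cdot\gamma=0$. Then $E\cdot\gamma>0$, since some combination of $L$ and $E$ is ample. As $D\cdot\gamma\geq0$, we get $b\geq0$. If $a$ were positive, a multiple of $D$ would move. So $a\leq0$, and $D+|a|L\sim_\QQ bE$. Since $E$ is rigid, $D=E$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{torelli}
Let $(S,\tau)$ and $(S',\tau')$ come from possibly degenerate pairs in $\mathfrak{L}$, and assume $\rk\Pic S=8$. If their Prymians $\cP$ and $\cP'$ are isomorphic, or only birational, then $(S,\tau)\simeq(S',\tau')$.
\end{thm}

\begin{proof}
By Lemmas \ref{pairs}(b) and \ref{ranks}, both pairs are non-degenerate and $S'$, $\wt S$ have Picard number 8. So Theorem \ref{MT} and Proposition \ref{rigid} apply to both Prymians.

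A birational map between projective varieties with terminal singularities and trivial canonical class is an isomorphism in codimension one \cite[3.52 and 3.54]{KM}. The singularity $\mathbb{C}^4/\{\pm1\}$ is terminal, so the given map $\cP\dashrightarrow\cP'$ matches the two rigid divisors. We obtain a birational map
$$\wt S\times\PP^1\dashrightarrow\wt S'\times\PP^1 .$$
K3 surfaces are not uniruled, so this map and its inverse preserve the rulings. Hence the K3 surfaces $\wt S$ and $\wt S'$ are birational, and therefore isomorphic. Now Lemma \ref{pairs}(b) gives $(\wt S,\wt\tau)\simeq(\wt S',\wt\tau')$, and Lemma \ref{pairs}(a) gives $(S,\tau)\simeq(S',\tau')$.
\end{proof}

\begin{cor}\label{nontrivial}
The pairs in $\mathfrak{L}$ with $\rk\Pic S=8$ define a dense subset of $\mathfrak{M}_{8,8,1}$ on which $(S,\tau)\mapsto\cP$ is injective. Duality corresponds to the rational involution $(B,\Delta)\mapsto(\Delta,B)$. This involution is non-trivial: for a very general pair, $S\not\simeq\wt S$, and $\cP$ is not birational to $\wt\cP$.
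\end{cor}

\begin{proof}
The first two assertions follow from Theorems \ref{torelli} and \ref{duality}. A very general pair lies in $\mathfrak{L}$ in both orders and has $\rk\Pic S=8$. By Theorem \ref{torelli} and Lemma \ref{pairs}, it remains to see that $B$ and $\Delta$ are not projectively equivalent for general $(f,q)$.

The space of quartic forms has dimension $15>\dim GL_3$, so it carries a non-constant $GL_3$-invariant rational function $I$. This function is in particular invariant under scalars. If $B$ and $\Delta$ were equivalent in general, we would have $I(f-q^2)=I(f)$ identically in $f$ and $q$. Replacing $q^2$ by $\varepsilon q^2$ and differentiating at $\varepsilon=0$, we find that the derivative of $I$ in the direction of every square $q^2$ vanishes. Squares span the space of quartic forms, so $I$ would be constant.
\end{proof}

\textbf{Remark}: On the way to Theorem \ref{torelli}, \cite{Menet} also compares the derived categories and the Hilbert squares of $S$ and $\wt S$. Those intermediate results are neither used nor reproved here.

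\end{document}
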